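# An elementary construction of an isolated non-amenable sofic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornulier proved that there is a finitely presented, non-amenable, isolated group that is (locally residually finite)-by-abelian. Such a group is sofic but is not a limit of amenable groups. His proof uses Abels' homological criterion for finite presentability of $S$-arithmetic groups. We give a short, self-contained proof with a different group, made of infinite matrices over $\mathbb F_2$. Three of the required properties can be read off from the matrices, once finite presentability is known. Finite presentability follows from a short induction and Gaussian elimination.

## 1. Introduction

Write a finitely generated group as $\Gamma=\Phi/R$, with $\Phi$ free of finite rank. Normal subgroups $R_n$ of $\Phi$ *converge* to $R$ if each element of $R$ eventually lies in $R_n$ and each element outside $R$ eventually lies outside $R_n$. The group $\Gamma$ is *isolated* if this always forces $R_n=R$ for large $n$.

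**Theorem** (Cornulier [6]). *There is a finitely presented, non-amenable, isolated group that has a locally residually finite normal subgroup with abelian quotient.*

Residually finite groups are sofic, and soficity passes to directed unions and to extensions with amenable quotient [9]. So such a group is sofic. Being isolated and non-amenable, it is not a limit of amenable groups. This answered a question of Gromov.

### Previous proofs

Cornulier's example is a quotient of a group of $5\times5$ matrices over $\mathbb Z[1/p]$, modelled on Abels' group [1]. His proof has three parts.

- Finite presentability comes from the criterion in Abels' monograph [2]. He verifies it by computing weights on the first and second homology of a $p$-adic Lie algebra. He also remarks that the computation in [1] could be adapted instead.
- The analysis of normal subgroups is referred to an analogous case in [7].
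- Local residual finiteness uses residual finiteness theorems for nilpotent groups and for split extensions.

I know of no other proof of the full theorem. Two later results give other sofic groups that are not limits of amenable groups.

Kar and Nikolov [12] use the amalgam $\mathrm{SL}_n(\mathbb Z[1/p])*_{\mathbb Z}\mathrm{SL}_n(\mathbb Z[1/p])$ with $n\ge3$. Their short argument relies on property (T) and on the soficity of amalgams over amenable subgroups. They show that this group has no co-amenable initially subamenable subgroup, so it is not (locally residually finite)-by-abelian.

A recent preprint of Chaudkhari, Juschenko and Muliarchyk [5] proves that Thompson's groups $T$ and $V$ are sofic. These groups are isolated and non-amenable. They are also infinite, finitely generated and simple, so they are not (locally residually finite)-by-abelian either.

### What is new

The contribution is a new example and a simpler proof. Our group acts faithfully on a vector space over $\mathbb F_2$. It has a simple normal subgroup with trivial centralizer, which controls all its normal subgroups. Local residual finiteness holds because finitely generated subgroups of the relevant kernel preserve an exhausting sequence of finite subspaces. No arithmetic groups, Lie algebras, homology or residual finiteness theorems are needed.

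Only the following textbook facts are used without proof.

- $\mathrm{GL}_n(\mathbb F_2)$ is generated by elementary matrices, and is simple for $n\geq3$.
- The symmetric groups have the Coxeter presentation.
- Finite presentability does not depend on the finite generating set, and passes to finite index subgroups and to semidirect products.
- The free product $C_2*(C_2\times C_2)$ contains a non-abelian free group, so any group containing it is non-amenable.

### Sources of the ideas

The plan of extending an amenable group by a non-amenable group of automorphisms is Cornulier's. Our amenable group is a linear analogue of Houghton's permutation group on three rays [10]. Houghton's group is finitely presented [4, 11] and isolated [7]. The presentation in Section 4 is modelled on Johnson's [11], and the use of a second shift to propagate commutation relations goes back to Baumslag [3]. Step 2 of Section 4 reproves a case of the classical Steinberg and Curtis–Tits presentations [13, 8], by the usual Bruhat decomposition.

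## 2. The group

Let $X$ be the disjoint union of the three rays
$$\{1,2,3,\dots\},\qquad \{0,-1,-2,\dots\},\qquad \{0',-1',-2',\dots\}.$$
Define two permutations of $X$, each of which fixes the remaining ray pointwise:
$$s:\ \cdots\mapsto -1\mapsto 0\mapsto 1\mapsto 2\mapsto\cdots,\qquad\quad t:\ \cdots\mapsto -1'\mapsto 0'\mapsto 1\mapsto 2\mapsto\cdots.$$
We compose maps from right to left. The products $st$ and $ts$ differ only at $0$ and $0'$, and
$$ts=(1\ 2)\,st. \tag{1}$$

Let $E$ be the $\mathbb F_2$-vector space with basis $(e_p)_{p\in X}$. We regard permutations of $X$ as automorphisms of $E$. "Almost all" means all but finitely many.

Let $S$ be the group of automorphisms of $E$ that fix almost all basis vectors. For finite $Y\subset X$, let $\mathrm{GL}(Y)\cong \mathrm{GL}_{|Y|}(\mathbb F_2)$ be the subgroup that preserves the span of $\{e_p:p\in Y\}$ and fixes the other basis vectors. Then $S$ is the directed union of the groups $\mathrm{GL}(Y)$, so **$S$ is simple**.

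Define three more linear maps, each fixing the basis vectors not listed:
$$
\begin{aligned}
a\,e_n&=e_n+e_{n-1} &&(n\ge4\text{ even}),\\
b\,e_n&=e_n+e_{n-1} &&(n\ge5\text{ odd}),\\
c\,e_n&=e_n+e_{n-3} &&(n\ge5\text{ odd}).
\end{aligned}
$$
They are involutions, and $bc=cb$. Our group is
$$\Gamma=\langle S,\ s^2,\ t^2,\ a,\ b,\ c\rangle\le \mathrm{GL}(E).$$
We also put
$$F=\langle a,b,c\rangle,\qquad H=\langle S,s,t\rangle,\qquad H_0=\langle S,s^2,t^2\rangle .$$

We record two observations.

**(i)** *The maps $s,t,a,b,c$ normalize $S$.* Let $f$ be one of them or its inverse, and let $g\in\mathrm{GL}(Y)$. For almost all $p$, the vector $fe_p$ involves no index from $Y$, and then $f^{-1}gfe_p=e_p$.

**(ii)** *Modulo $S$, the map $s$ commutes with $t$, and $a,b,c$ commute with $s^2,t^2$.* In each case the two products agree on almost all basis vectors. For $s,t$ this is (1). In the other cases it holds because the formulas for $a,b,c$ have period $2$ along the positive ray.

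Section 4 proves the following.

**Proposition.** *The group $H$ is finitely presented.*

## 3. Proof of the theorem

**$\Gamma$ is (locally residually finite)-by-abelian.** By (i) and (ii), $SF$ is a normal subgroup of $\Gamma$ with abelian quotient.

Let $E_n$ be the finite subspace spanned by the first $n$ basis vectors of each ray. The group $F$ preserves every $E_n$, and each element of $S$ preserves $E_n$ for all large $n$. Hence a finitely generated subgroup of $SF$ preserves $E_n$ for all $n\ge n_0$, for some $n_0$. It therefore embeds in the product of finite groups $\prod_{n\geq n_0}\mathrm{GL}(E_n)$, so it is residually finite.

**$\Gamma$ is non-amenable.** Consider a product $g=g_k\cdots g_1$, with $k\geq1$, whose factors are taken alternately from $\{a\}$ and $\{b,c,bc\}$. Choose $n\ge 3k+4$, even if $g_1=a$ and odd otherwise. Apply the factors to $e_n$ one at a time, and follow the smallest index occurring in the vector.

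If this index is even, $a$ lowers it by $1$. If it is odd, each of $b,c,bc$ lowers it by $1$ or $3$. So it drops and changes parity at every step. The term $e_n$ is never cancelled, because each factor adds only lower terms. Thus $ge_n$ is not a basis vector, for infinitely many $n$.

By (i), every element of $H$ sends almost all basis vectors to basis vectors. Hence $g\notin H$, and in particular $g\ne1$. This proves
$$F\cong C_2*(C_2\times C_2)\qquad\text{and}\qquad F\cap H=1. \tag{2}$$
So $\Gamma$ is non-amenable.

**$\Gamma$ is finitely presented.** By (i), (ii) and (2), we have $\Gamma=H_0\rtimes F$. The group $H/S$ is abelian and generated by $s,t$, so $H_0$ has finite index in $H$. By the Proposition, $H_0$ is finitely presented. So is $F$, and hence so is $\Gamma$.

**$\Gamma$ is isolated.** Suppose that $g\in\Gamma$ centralizes $S$. For each $p\in X$ there is an elementary matrix $h\in S$ such that $h-1$ has image $\{0,e_p\}$. The map $g$ preserves this image, so $ge_p=e_p$. Hence $g=1$.

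Now let $N\neq1$ be a normal subgroup of $\Gamma$. Then $1\ne[N,S]\le N\cap S$. Since $S$ is simple, $S\le N$.

Write $\Gamma=\Phi/R$ with $\Phi$ free of finite rank, and suppose $R_n\to R$. Choose $y\in\Phi$ representing a nontrivial element of $S$. Since $R$ is the normal closure of a finite set, for large $n$ we have $R\le R_n$ and $y\notin R_n$. Then $R_n/R$ is a normal subgroup of $\Gamma$ that does not contain $S$. So $R_n=R$. ∎

## 4. Proof of the Proposition

Let $w$ be the transposition $(1\ 2)$, and let $x$ be the elementary matrix $e_2\mapsto e_2+e_1$. For $i\in\mathbb Z$ put
$$w_i=s^{i-1}ws^{1-i},\qquad x_i=s^{i-1}xs^{1-i},\qquad L_i=\langle w_i,x_i\rangle. \tag{3}$$
Then $L_i=\mathrm{GL}(\{i,i+1\})$, and $L_1,\dots,L_{n-1}$ generate $\mathrm{GL}(\{1,\dots,n\})$. Any finite subset of $X$ is moved into the positive ray by $s^nt^n$ for large $n$. Hence $s,t,w,x$ generate $H$.

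These generators satisfy the following finite set of relations.

- **(R1)** A finite set of defining relations for the finite group $\mathrm{GL}_4(\mathbb F_2)$ on its generators $w_1,w_2,w_3,x_1,x_2,x_3$.
- **(R2)** $tgt^{-1}=sgs^{-1}$ for $g=w_1,x_1$.
- **(R3)** $tgt^{-1}=g$ for $g=w_{-1},x_{-1}$.
- **(R4)** $ts=wst$.

Indeed, (R2) holds because $s$ and $t$ agree on $\{1,2\}$, (R3) holds because $t$ fixes $-1$ and $0$, and (R4) is (1).

Let $G$ be the group with generators $s,t,w,x$ and these relations. We show that the natural surjection $\pi:G\to H$ is injective. **From now on, $s,t,w,x$ and the notation (3) refer to $G$.**

By (R1) and conjugation by powers of $s$, the map $\pi$ is injective on each subgroup $\langle L_i,L_{i+1},L_{i+2}\rangle$. An identity inside one of these subgroups can therefore be checked with matrices. We call such identities *local*. Put
$$\Sigma=\langle L_1,L_2,L_3,\dots\rangle\le G.$$

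### Step 1. Distant groups $L_i$ commute

We prove by induction on $i\ge1$ that
$$(A_i)\quad tgt^{-1}=sgs^{-1}\ \text{ for all } g\in L_i,\qquad\qquad (B_i)\quad [L_{-1},L_i]=1 .$$
Statement $(A_1)$ follows from (R2), and $(B_1)$ is local.

Assume $(A_i)$ and $(B_i)$. Conjugation by $t$ fixes $L_{-1}$ and sends $L_i$ to $L_{i+1}$, which gives $(B_{i+1})$. Conjugating $(B_i)$ by $s^2$ shows that $w$ centralizes $L_{i+2}$. So for $g\in L_i$, relation (R4) gives
$$t(sgs^{-1})t^{-1}=ws(tgt^{-1})s^{-1}w^{-1}=w(s^2gs^{-2})w^{-1}=s^2gs^{-2}.$$
This is $(A_{i+1})$, and the induction is complete. Consequently
$$[L_i,L_j]=1\ \text{ for }|i-j|\ge2,\qquad s\Sigma\subseteq\Sigma s,\qquad t\Sigma\subseteq\Sigma t. \tag{4}$$

### Step 2. The map $\pi$ is injective on $\Sigma$

This step is Gaussian elimination, carried out in $\Sigma$. All indices in it are positive.

*Permutations and elementary matrices.* By (4) and local identities, the $w_i$ satisfy the Coxeter relations. So $\pi$ identifies $W=\langle w_1,w_2,\dots\rangle$ with the group of finitely supported permutations of the positive integers.

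By (4), $x$ commutes with $\langle w_3,w_4,\dots\rangle$, which is the pointwise stabilizer of $\{1,2\}$ in $W$. For $i\neq j$ we may therefore define
$$x_{ij}=vxv^{-1},\qquad\text{where } v\in W,\ v(1)=i,\ v(2)=j.$$
Then $vx_{ij}v^{-1}=x_{v(i)v(j)}$ for all $v\in W$, and $\pi(x_{ij})$ is the elementary matrix $e_j\mapsto e_j+e_i$. The local identity $x_{i+1}=(w_iw_{i+1})x_i(w_iw_{i+1})^{-1}$ shows inductively that $x_{i,i+1}=x_i$.

An element of $W$ moves any four indices into $\{1,2,3,4\}$. So the following relations are conjugates of local identities:
$$x_{ij}^2=1,\qquad [x_{ij},x_{jk}]=x_{ik}\quad(i\ne k),\qquad [x_{ij},x_{kl}]=1\quad(j\ne k,\ i\ne l). \tag{5}$$

*Triangular matrices.* Let $U_n=\langle x_{ij}:i<j\le n\rangle$ and $U=\bigcup_n U_n$. By (5), the elements $x_{in}$ with $i<n$ generate a normal subgroup of $U_n$ of order at most $2^{n-1}$. By induction, $|U_n|\le2^{n(n-1)/2}$. This bound is the order of the upper unitriangular group $\pi(U_n)$. Hence $\pi$ is injective on $U$.

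*Elimination.* We claim that $\Sigma=UWU$. The involutions $x_i\in U$ and $w_i$ generate $\Sigma$. So it suffices to show that $w_iUv\subseteq UWU$ for all $i$ and all $v\in W$.

Let $U^*$ be generated by the $x_{jk}$ with $j<k$ and $(j,k)\ne(i,i+1)$. Conjugation by $w_i$ permutes these generators. By (5), $x_i$ also normalizes $U^*$, so $U=U^*\cup U^*x_i$. Hence
$$w_iUv\subseteq Uw_iv\ \cup\ Uw_ix_iv,$$
and it remains to show that $w_ix_iv\in UWU$.

If $v^{-1}(i)<v^{-1}(i+1)$, then $v^{-1}x_iv\in U$, so $w_ix_iv\in WU$. Otherwise $v'=w_iv$ satisfies this inequality, so $x_iv'\in v'U$. The local identity $w_ix_iw_i=x_iw_ix_i$ then gives
$$w_ix_iv=x_iw_ix_iv'\in UWU.$$
This proves the claim.

Finally, suppose $\pi(uvu')=1$ with $u,u'\in U$ and $v\in W$. Then the permutation matrix $\pi(v)$ is upper triangular, so $v=1$. Since $\pi$ is injective on $U$, also $uu'=1$.

### Step 3. Every element of $\ker\pi$ is conjugate into $\Sigma$

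Consider the cosets $Q_{i,j}=\Sigma s^it^j$ for $i,j\ge0$. By (4), a factor from $\Sigma$ can be moved to the left past $s$ or $t$, and it remains in $\Sigma$. Together with $ts=wst$, this gives
$$Q_{i,j}\,s=Q_{i+1,j},\qquad Q_{i,j}\,t=Q_{i,j+1},\qquad Q_{i,j}\,w=Q_{i,j}\,x=Q_{i,j}. \tag{6}$$

Let $g\in\ker\pi$ be given by a word of length $n$ in the generators and their inverses. Far out on the unprimed negative ray, $\pi(g)$ shifts basis vectors by the exponent sum of $s$ in this word. Far out on the primed ray, it shifts them by the exponent sum of $t$. So both sums are zero.

Apply (6) letter by letter, starting from $Q_{n,n}$. The indices stay non-negative and return to $(n,n)$. Thus $Q_{n,n}\,g=Q_{n,n}$, that is,
$$(s^nt^n)\,g\,(s^nt^n)^{-1}\in\Sigma .$$
By Step 2, $g=1$. Hence $G\cong H$, which proves the Proposition and completes the proof of the Theorem. ∎

## References

1. H. Abels, *An example of a finitely presented solvable group*, in: Homological Group Theory (Durham, 1977), London Math. Soc. Lecture Note Ser. 36, 1979, 205–211.
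2. H. Abels, *Finite Presentability of S-Arithmetic Groups. Compact Presentability of Solvable Groups*, Lecture Notes in Math. 1261, Springer, 1987.
3. G. Baumslag, *A finitely presented metabelian group with a free abelian derived group of infinite rank*, Proc. Amer. Math. Soc. 35 (1972), 61–62.
4. K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987), 45–75.
5. M. Chaudkhari, K. Juschenko and K. Muliarchyk, *Thompson's groups are sofic*, arXiv:2610.25415.
6. Y. Cornulier, *A sofic group away from amenable groups*, Math. Ann. 350 (2011), 269–275; arXiv:0906.3374.
7. Y. de Cornulier, L. Guyot and W. Pitsch, *On the isolated points in the space of groups*, J. Algebra 307 (2007), 254–277; arXiv:math/0511714.
8. C. W. Curtis, *Central extensions of groups of Lie type*, J. Reine Angew. Math. 220 (1965), 174–185.
9. G. Elek and E. Szabó, *On sofic groups*, J. Group Theory 9 (2006), 161–171; arXiv:math/0305352.
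10. C. H. Houghton, *The first cohomology of a group with permutation module coefficients*, Arch. Math. (Basel) 31 (1978), 254–258.
11. D. L. Johnson, *Embedding some recursively presented groups*, in: Groups St Andrews 1997 in Bath, II, London Math. Soc. Lecture Note Ser. 261, 1999, 410–416.
12. A. Kar and N. Nikolov, *A non-LEA sofic group*, arXiv:1405.1620.
13. R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.
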